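# The semidiscrete central limit theorem from one supporting hyperplane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Barrio, González-Sanz and Loubes found the limit law of the empirical optimal transport cost between a finitely supported measure and an arbitrary one. We give a one-page proof starting from the definition of the cost. After rescaling, the sublevel sets of the cost form an increasing sequence of convex sets. A supporting hyperplane identifies their union, and the classical central limit theorem finishes the proof. We use neither Kantorovich duality, compactness of potentials, Hadamard differentiability nor a delta method. The argument also removes the integrability hypothesis of the theorem and gives its two-sample version without empirical process theory.

## 1. The theorem and its earlier proofs

Let $P=\sum_{i=1}^m p_i\delta_{x_i}$ be a probability measure with distinct $x_i$ and all $p_i>0$. We assume $m\ge2$, since the case $m=1$ is trivial. Let $Q$ be a probability measure on a measurable space $\mathcal Y$, and let the costs $c_i=c(x_i,\cdot):\mathcal Y\to[0,\infty)$ be measurable.

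Write $\Delta$ for the set of probability vectors in $\mathbb R^m$, and $V=\{v\in\mathbb R^m:\sum_i v_i=0\}$. For $r\in\Delta$, the transport cost between $\sum_i r_i\delta_{x_i}$ and $Q$ is
$$
T(r)=T(r,Q)=\inf_\pi\int c_i(y)\,d\pi(i,y),
$$
where $\pi$ ranges over the laws on $\{1,\dots,m\}\times\mathcal Y$ with marginals $r$ and $Q$. Set $T(r)=+\infty$ for $r\notin\Delta$. Define
$$
\varphi_z=\min_i(c_i-z_i),\qquad
S=\Big\{z\in\mathbb R^m:\ z\cdot p+\int\varphi_z\,dQ=T(p)\Big\},\qquad
\sigma(h)=\sup_{z\in S}z\cdot h .
$$
Thus $S$ is the set of optimal potentials, denoted $\operatorname{Opt}_c(P,Q)$ in [1].

Let $\hat p_n$ be the vector of empirical frequencies of $n$ independent draws from $P$. Let $G$ be a centered Gaussian vector with covariance $\operatorname{diag}(p)-pp^{\top}$. It takes values in $V$.

**Theorem 1** ([1, Theorem 2.4]). *Assume that*
$$
\int c_i\,dQ<\infty\qquad(i=1,\dots,m).\tag{I}
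$$
*Then $S\neq\emptyset$, $\sigma$ is finite on $V$, and*
$$
W_n:=\sqrt n\,\big(T(\hat p_n)-T(p)\big)\ \Longrightarrow\ \sigma(G)=\sup_{z\in S}\sum_{i=1}^m z_iG_i .
$$

In [1] the spaces are Polish, and a lower bound $c(x,y)\ge a(x)+b(y)$ with integrable $a,b$ is also listed. We need no topology. The lower bound is automatic because the cost in [1] is nonnegative. A signed cost with such a bound is covered too: subtracting $b(y)+\min_i a(x_i)$ from it changes neither $W_n$ nor $S$.

### Earlier proofs

Sommerfeld and Munk [15] proved the theorem for finitely supported $Q$, and [16] treats countable spaces. Del Barrio and Loubes [4] treated the quadratic cost under conditions that make the potential unique.

The proof in [1] starts from Kantorovich duality and shows that the level sets of the dual functional are compact. It then uses Whitney's extension theorem, Danskin's theorem and a Lipschitz estimate to obtain Hadamard directional differentiability. It ends with the directional delta method.

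The simplest proof I know of the full statement is in the journal version [2]. It uses duality, an a priori bound on the potentials, the Hadamard derivative of the supremum functional [5], and the functional delta method. This is the standard scheme for optimal values of stochastic programs [14]. The general transport theorem of [8] also combines duality with the delta method.

There are two related approaches. The framework of [7] reduces Hadamard differentiability to a Lipschitz bound and a Gâteaux derivative. For continuous costs on compact spaces, [9] replaces the delta method by two-sided bounds and a Skorokhod representation, but keeps duality and a compact class of potentials. See [3] for a survey.

### What is new

The main contribution is the proof in Section 2. The proofs above must control the dual problem as the weights vary. We consider it only at $p$. The rescaled costs are convex and decrease with $n$, so their **pointwise** limit already determines the limit law. No uniform estimate is needed, and we never use continuity of $T$.

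The individual ingredients are classical. Step 1 is the identification of potentials with subgradients (compare [13, Proposition 7.17]), obtained here without duality. Step 2 is the max formula of convex analysis [12, Theorem 23.4]. Both are proved in full. Step 3 uses the central limit theorem on convex sets (see [11]) and the idea of rescaling a set to a cone, which goes back to Chernoff [6].

The method also gives two strengthenings, which to my knowledge are new. Neither is needed for Theorem 1.

- Hypothesis (I) can be replaced by $T(p)<\infty$, which is required just to define $W_n$ (Section 3).
- The limit laws of [2] in which $Q$ is sampled follow from a finite-dimensional central limit theorem, under a weaker moment condition (Section 4).

## 2. Proof of Theorem 1

We use two textbook facts.

**(A) Supporting hyperplane.** If $K$ is a nonempty convex subset of a Euclidean space and $w\notin K$, some nonzero linear functional $\ell$ satisfies $\ell\ge\ell(w)$ on $K$ [12, Theorem 11.3].

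**(B) Central limit theorem.** Put $H_n=\sqrt n(\hat p_n-p)$. Then $\mathbb P(H_n\in C)\to\mathbb P(G\in C)$ for every convex $C\subset V$.

Fact (B) is the multinomial central limit theorem combined with the portmanteau theorem. Indeed, the boundary of a convex set is Lebesgue-null, and $G$ has a density on $V$ because all $p_i>0$. The probabilities are well defined because $H_n$ takes finitely many values and convex sets are Lebesgue measurable.

For $v,h\in V$ put
$$
f(v)=T(p+v)-T(p),\qquad f_n(h)=\sqrt n\,f(h/\sqrt n),
$$
so that $W_n=f_n(H_n)$. A mixture of couplings is a coupling of the mixed marginals, so $f$ is convex. Since $f(0)=0$, we have $f(\theta v)\le\theta f(v)$ for $0<\theta\le1$. Hence **the $f_n$ are convex and decrease with $n$.**

By (I), $T\le\sum_i\int c_i\,dQ<\infty$ on $\Delta$. As all $p_i>0$, it follows that **$f$ is finite near $0$.** This is our only use of (I).

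**Step 1: $z\in S$ if and only if $z\cdot v\le f(v)$ for all $v\in V$.**

Minimizing over $r$ removes the constraint on the first marginal of $\pi$. Therefore
$$
\inf_{r\in\Delta}\big(T(r)-z\cdot r\big)
=\inf_{\pi\text{ with second marginal }Q}\int\big(c_i(y)-z_i\big)\,d\pi(i,y)
=\int\varphi_z\,dQ. \tag{1}
$$
The last equality holds because the integrand is at least $\varphi_z(y)$, with equality when each $y$ is assigned to its first minimizing index. So $z\in S$ exactly when the first infimum is attained at $r=p$. This is the claim.

**Step 2: $f_n(h)\downarrow\sigma(h)$ for each $h\in V$.**

Step 1 gives $\sigma\le f_n$. Conversely, let $a\le\inf_n f_n(h)$ be real. We find $z\in S$ with $z\cdot h\ge a$.

The point $(h,a)$ lies outside
$$
K=\bigcup_n\{(v,s)\in V\times\mathbb R:\ s>f_n(v)\}.
$$
This set is convex, being an increasing union of convex sets. It contains $\sqrt n\,(v,s)$ whenever $s>f(v)$. By (A), there is a nonzero $(z,b)\in V\times\mathbb R$ such that
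$$
\sqrt n\,(bs-z\cdot v)\ \ge\ ba-z\cdot h\qquad\text{whenever } s>f(v),\ n\ge1. \tag{2}
$$
Letting $n\to\infty$ shows that $bs\ge z\cdot v$ whenever $s>f(v)$. Taking $v=0$ gives $b\ge0$. If $b=0$, then $z\cdot v\le0$ for all $v$ near $0$, which forces $z=0$, a contradiction. So we may rescale to $b=1$.

Now $z\in S$ by Step 1. Taking $v=0$ and $s\downarrow0$ in (2) gives $z\cdot h\ge a$, as required.

The case $h=0$, $a=0$ shows that $S\ne\emptyset$. Since also $\sigma(h)\le f_n(h)<\infty$ for large $n$, the function $\sigma$ is finite on $V$.

**Step 3: the limit law.**

Fix $a\in\mathbb R$. By Step 2, the convex sets $C_n=\{f_n<a\}$ increase to the convex set $C=\{h\in V:\sigma(h)<a\}$. Since $\{W_n<a\}=\{H_n\in C_n\}$, for $k\le n$ we have
$$
\mathbb P(H_n\in C_k)\ \le\ \mathbb P(W_n<a)\ \le\ \mathbb P(H_n\in C).
$$
By (B), as $n\to\infty$ the outer terms tend to $\mathbb P(G\in C_k)$ and $\mathbb P(G\in C)$. As $k\to\infty$, the first of these increases to the second. Thus
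$$
\mathbb P(W_n<a)\longrightarrow\mathbb P\big(\sigma(G)<a\big)\qquad\text{for every }a\in\mathbb R, \tag{3}
$$
and so $W_n\Rightarrow\sigma(G)$. ∎

*Remark.* Identity (1) and $S\neq\emptyset$ give $T(p)=\max_z\big(z\cdot p+\int\varphi_z\,dQ\big)$. So duality and dual attainment, which are Lemmas 2.1 and 2.3 of [1], come out as by-products.

## 3. The integrability hypothesis is unnecessary

**Theorem 2.** *Theorem 1 and (3) remain true when (I) is replaced by $T(p)<\infty$. In this case $W_n$ may equal $+\infty$, but with probability tending to zero.*

*Proof.* It suffices to show that $f$ is finite near $0$. Let $\pi$ be a coupling of $p$ and $Q$ with finite cost. The sets $A=\{y:\max_i c_i(y)\le R\}$ increase to $\mathcal Y$ as $R\to\infty$. Fix $R$ so large that $u_i:=\pi(\{i\}\times A)>0$ for every $i$.

Let $v\in V$ satisfy $|v_i|\le u_i$ for all $i$. Keep $\pi$ over $\mathcal Y\setminus A$, and replace it over $A$ by
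$$
\sum_i(u_i+v_i)\,\delta_i\otimes Q(\,\cdot\mid A).
$$
Since $\sum_i(u_i+v_i)=Q(A)$, the result is a coupling of $p+v$ and $Q$. Its cost exceeds that of $\pi$ by at most $R$. ∎

The new hypothesis is strictly weaker. Take $P$ uniform on $\{-1,1\}$, $Q$ the standard Cauchy law, and $c(x,y)=e^{-xy}$. Both integrals in (I) are infinite, but the coupling $x=\operatorname{sign}y$ has cost at most $1$.

## 4. Sampling $Q$ as well

Let $Q_N$ be the empirical measure of independent draws $Y_1,\dots,Y_N$ from $Q$, independent of $\hat p_n$. The two limits below are proved in [2] with Donsker classes, assuming $c_i\in L^2(Q)$ for every $i$. We derive them from Steps 1 and 2.

**Theorem 3.** *Assume $T(p,Q)<\infty$ and $\min_i c_i\in L^2(Q)$. There is a centered Gaussian process $(B(z))_{z\in S}$ with affine paths and covariance $\operatorname{Cov}_Q(\varphi_z,\varphi_{z'})$. Take it independent of $G$. Then*
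$$
\sqrt N\,\big(T(p,Q_N)-T(p,Q)\big)\Longrightarrow\sup_{z\in S}B(z).
$$
*If $n,N\to\infty$ with $N/(n+N)\to\lambda\in(0,1)$, then*
$$
\sqrt{\frac{nN}{n+N}}\,\big(T(\hat p_n,Q_N)-T(p,Q)\big)\Longrightarrow
\sup_{z\in S}\Big(\sqrt\lambda\;z\cdot G+\sqrt{1-\lambda}\;B(z)\Big).
$$

*Proof.* Write $\mathbf c=(c_1,\dots,c_m)$ and $Qg=\int g\,dQ$. By the Radon–Nikodym theorem, a coupling with second marginal $Q$ is given by a measurable map $\rho:\mathcal Y\to\Delta$. Its first marginal is $Q\rho$ and its cost is $Q(\rho\cdot\mathbf c)$. The same map also defines a coupling with second marginal $Q_N$.

The maps with $Q\rho=p$ form a nonempty bounded closed convex subset of $L^2(Q;\mathbb R^m)$. On this set the cost is convex and, by Fatou's lemma, lower semicontinuous. By weak compactness it has a minimizer $\rho$, which we fix.

*The Gaussian process.* For $z\in S$ we have $\varphi_z\le\rho\cdot(\mathbf c-z)$, and both sides have integral $T(p,Q)-z\cdot p$. Hence
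$$
\varphi_z=\rho\cdot\mathbf c-z\cdot\rho\qquad Q\text{-a.e.} \tag{4}
$$
Both sides are continuous in $z$ and $S$ is separable, so one null set serves for all $z\in S$. Since $\varphi_z-\min_i c_i$ is bounded, (4) also shows that $\rho\cdot\mathbf c\in L^2(Q)$.

Put $q_N=Q_N\rho$ and $t_N=Q_N(\rho\cdot\mathbf c)$. The central limit theorem in $\mathbb R\times V$ gives
$$
\sqrt N\,\big(t_N-T(p,Q),\ q_N-p\big)\Longrightarrow(\xi,G'),
$$
where $(\xi,G')$ is centered Gaussian and is taken independent of $G$. By (4), the process $B(z)=\xi-z\cdot G'$ has the stated covariance.

*The rescaled costs.* Define random convex functions on $V$ by
$$
g_N(h)=\sqrt N\,\big(T(q_N+h/\sqrt N,\ Q_N)-t_N\big).
$$
We claim that, almost surely, $g_N\to\sigma$ uniformly on bounded sets.

For the lower bound, apply (1) to $Q_N$ and use (4). Almost surely, for all $r$ and all $z\in S$,
$$
T(r,Q_N)\ \ge\ z\cdot r+Q_N\varphi_z\ =\ t_N+z\cdot(r-q_N).
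$$
Thus $g_N\ge\sigma$.

For the upper bound, fix $h\in V$ and $\varepsilon>0$. By Step 2, $f_k(h)<\sigma(h)+\varepsilon$ for some $k$. So there is a measurable $\rho':\mathcal Y\to\Delta$ for which $\eta=\sqrt k\,(\rho'-\rho)$ satisfies
$$
Q\eta=h,\qquad Q(\eta\cdot\mathbf c)<\sigma(h)+\varepsilon .
$$
For $N\ge k$ the map $\rho+\eta/\sqrt N$ takes values in $\Delta$. Using it with $Q_N$ gives $g_N(Q_N\eta)\le Q_N(\eta\cdot\mathbf c)$. By the strong law of large numbers, almost surely
$$
h_N:=Q_N\eta\to h\qquad\text{and}\qquad g_N(h_N)<\sigma(h)+\varepsilon\ \text{ for all large }N. \tag{5}
$$

Convexity makes this bound uniform, as in the convexity lemma of [10]. The function $\sigma$ is finite and convex on $V$, hence continuous. Cover a given bounded set by finitely many closed balls, each lying in the interior of a simplex on which $\sigma$ oscillates by less than $\varepsilon$. Apply (5) to every vertex. For large $N$, each ball still lies in the convex hull of the perturbed vertices of its simplex. By convexity, $g_N\le\sigma+2\varepsilon$ on that ball. Letting $\varepsilon\downarrow0$ and exhausting $V$ along sequences proves the claim.

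*Conclusion.* In the first case put $r=p$ and $\kappa=0$. In the second put $r=\hat p_n$ and $\kappa=\sqrt{\lambda/(1-\lambda)}$. The variable $T(r,Q_N)$ is measurable: for each of the finitely many values of $r$, it is a minimum of finitely many linear functions of the $c_i(Y_j)$.

The vectors $Z_N=\sqrt N(r-q_N)$ are tight, so the claim gives $g_N(Z_N)=\sigma(Z_N)+o_{\mathbb P}(1)$. By independence of the samples and continuity of $\sigma$,
$$
\begin{aligned}
\sqrt N\,\big(T(r,Q_N)-T(p,Q)\big)
&=\sqrt N\,\big(t_N-T(p,Q)\big)+g_N(Z_N)\\
&\Longrightarrow\ \xi+\sigma(\kappa G-G')=\sup_{z\in S}\big(\kappa\,z\cdot G+B(z)\big).
\end{aligned}
$$
For $\kappa=0$ this is the first assertion. For the second, multiply by $\sqrt{n/(n+N)}\to\sqrt{1-\lambda}$. ∎

## References

1. E. del Barrio, A. González-Sanz, J.-M. Loubes, *A central limit theorem for semidiscrete Wasserstein distances*, arXiv:2105.11721 (2021).
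2. E. del Barrio, A. González-Sanz, J.-M. Loubes, *Central limit theorems for semi-discrete Wasserstein distances*, Bernoulli 30 (2024), 554–580; arXiv:2202.06380.
3. E. del Barrio, A. González-Sanz, J.-M. Loubes, D. Rodríguez-Vítores, *Distributional limit theory for optimal transport*, arXiv:2505.19104.
4. E. del Barrio, J.-M. Loubes, *Central limit theorems for empirical transportation cost in general dimension*, Ann. Probab. 47 (2019), 926–951.
5. J. Cárcamo, A. Cuevas, L.-A. Rodríguez, *Directional differentiability for supremum-type functionals: statistical applications*, Bernoulli 26 (2020), 2143–2175.
6. H. Chernoff, *On the distribution of the likelihood ratio*, Ann. Math. Statist. 25 (1954), 573–578.
7. Z. Goldfeld, K. Kato, G. Rioux, R. Sadhu, *Statistical inference with regularized optimal transport*, arXiv:2205.04283.
8. S. Hundrieser, M. Klatt, A. Munk, T. Staudt, *A unifying approach to distributional limits for empirical optimal transport*, Bernoulli 30 (2024), 2846–2877.
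9. S. Hundrieser, G. Mordant, C. A. Weitkamp, A. Munk, *Empirical optimal transport under estimated costs: distributional limits and statistical applications*, arXiv:2301.01287.
10. D. Pollard, *Asymptotics for least absolute deviation regression estimators*, Econometric Theory 7 (1991), 186–199.
11. R. Ranga Rao, *Relations between weak and uniform convergence of measures with applications*, Ann. Math. Statist. 33 (1962), 659–680.
12. R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
13. F. Santambrogio, *Optimal Transport for Applied Mathematicians*, Birkhäuser, 2015.
14. A. Shapiro, *Asymptotic analysis of stochastic programs*, Ann. Oper. Res. 30 (1991), 169–186.
15. M. Sommerfeld, A. Munk, *Inference for empirical Wasserstein distances on finite spaces*, J. R. Stat. Soc. Ser. B 80 (2018), 219–238.
16. C. Tameling, M. Sommerfeld, A. Munk, *Empirical optimal transport on countable metric spaces: distributional limits and statistical applications*, Ann. Appl. Probab. 29 (2019), 2744–2781.
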